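\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\newcommand{\SL}{\textsf{SL}}
\newcommand{\QSL}{\textsf{QSL}}
\newcommand{\SLA}{\mathsf{SL}[\mathfrak{A}]}
\newcommand{\QSLA}{\mathsf{QSL}[\mathfrak{A}]}
\newcommand{\Probs}{\mathbb{P}}
\newcommand{\wand}{\mathbin{-\!\!\star}}
\newcommand{\Sup}{\mathsf{Sup}\,}
\newcommand{\Inf}{\mathsf{Inf}\,}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\Val}[1]{\mathsf{Val}[#1]}
\newcommand{\Const}[1]{\mathsf{Const}(#1)}
\newcommand{\atleast}[2]{\lceil #1 \preceq #2 \rceil}

\begin{document}
\title{Entailment Checking in Quantitative Separation Logic by Distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Formulae of quantitative separation logic (\QSL) assign probabilities to program
states. Batz et al.\ showed that an entailment between two such formulae reduces
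to finitely many entailments in classical separation logic (\SL).

We give a short equational proof of their theorem. Distributivity and six
identities rewrite every \QSL{} formula into an expression built from constants
and \SL{} formulae by maximum and minimum. Rounding the constants to truth values
then yields the reduction. As a by-product, we lower the exponent in the bound on
the size of the resulting \SL{} formulae from quadratic to linear.
\end{abstract}

\section{Introduction}

\emph{Separation logic} (\SL)~\cite{IO01,Rey02} describes the memory of pointer
programs by adding the separating conjunction $\star$ and the magic wand $\wand$
to first-order logic. Verifiers based on \SL{} discharge their proof obligations
by checking \emph{entailments} $\varphi\models\psi$, for which many decision
procedures are available.

\emph{Quantitative separation logic} (\QSL)~\cite{QSL19} carries this approach
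over to pointer programs that flip coins. Its formulae denote numbers, and
$f\models g$ means that $f$ is at most $g$ in every state. The main theorem of
Batz, Fesefeldt, Jansen, Katoen, Ke{\ss}ler, Matheja, and
Noll~\cite[Theorem~5]{Source} makes \SL{} solvers applicable to this problem. One
can compute a finite set $\Val{f}$ of probabilities and \SL{} formulae
$\atleast{\alpha}{f}$, true exactly where $f$ is at least $\alpha$, such that
\[
  f\models g \qquad\text{iff}\qquad
  \atleast{\alpha}{f}\models\atleast{\alpha}{g}
  \quad\text{for all }\alpha\in\Val{f}.
\]

Their proof, the only one we know of, defines both $\Val{f}$ and
$\atleast{\alpha}{f}$ by recursion over the eleven constructs of the logic. It
then runs three inductions over these constructs: $\Val{f}$ is finite and covers
all values of $f$; it contains $0$ and $1$; and $\atleast{\alpha}{f}$ is correct
for all $\alpha$~\cite[Theorem~3, Lemma~4, Theorem~4]{Source}. The third induction
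needs the first two in order to enumerate the values of subformulae, to know that
suprema are attained, and to turn the strict inequality caused by negation into a
non-strict one.

This paper shows that these steps can be avoided. We push the connectives of a
\QSL{} formula inwards, much as one pushes quantifiers inwards in monadic
first-order logic~\cite{Beh22}, until they become connectives of \SL. The
rewriting uses no thresholds and no information about the values of subformulae.
Both can be read off its result.

\paragraph{Contributions.}
\begin{itemize}
\item We prove the reduction for the full logic of~\cite{Source}, over arbitrary
  atoms, by one induction on \QSL{} formulae whose steps are elementary
  identities. No result of~\cite{Source} is used.
\item As a supplement, we show that the rewriting can be arranged to stay within
  the same \SL{} fragments as~\cite{Source} and to produce formulae of size at most
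  $3|f|\cdot 2^{p}$, where $p$ counts the arithmetic connectives of $f$. The
  earlier bound is $3|f|\cdot 2^{(p+1)^2}$.
\end{itemize}

\paragraph{Outline.}
Section~\ref{sec:logic} recalls the two logics. Section~\ref{sec:proof} contains
the entire proof of the reduction. Sections~\ref{sec:complexity}
and~\ref{sec:application} add the results on sizes and fragments. We discuss
related work in Section~\ref{sec:related} and conclude in
Section~\ref{sec:conclusion}.

\section{(Quantitative) Separation Logic}\label{sec:logic}

The definitions in this section follow~\cite{Source}.

\subsection{Program States}

A \emph{state} $\sigma=(s,h)$ consists of a \emph{stack} $s$, which maps variables
to values, and a \emph{heap} $h$, which maps finitely many locations to records of
values of a fixed length. The stack $s[x:=v]$ is $s$ with $x$ set to the value $v$.
We write $h_1\perp h_2$ if two heaps have disjoint domains, and in that case
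$h_1\star h_2$ for their union.

\subsection{Separation Logic}

Fix a countable set $\mathfrak{A}$ of atoms, each denoting a given set of states.
An atom is \emph{pure} if its truth is independent of the heap. The formulae
$\varphi,\psi,\vartheta$ of $\SLA$ are built from atoms by
$\neg,\wedge,\vee,\exists,\forall$, with their usual meaning, and by $\star$ and
$\wand$:
\begin{align*}
 (s,h)\models\varphi\star\psi &\quad\text{iff}\quad
   (s,h_1)\models\varphi\text{ and }(s,h_2)\models\psi
   \text{ for some }h_1\star h_2=h,\\
 (s,h)\models\psi\wand\varphi &\quad\text{iff}\quad
   (s,h\star h')\models\varphi\text{ for all }h'\perp h
   \text{ with }(s,h')\models\psi.
\end{align*}
The formulae $\true$ and $\false$ are atoms or the usual abbreviations. We write
$\varphi\models\psi$ if every state satisfying $\varphi$ satisfies $\psi$.

\subsection{Quantitative Separation Logic}

An \emph{expectation} is a map from states to $[0,1]$. For $\varphi\in\SLA$, the
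\emph{bracket} $[\varphi]$ is the expectation that is $1$ where $\varphi$ holds and
$0$ elsewhere. We write $\sqcup$ for maximum, $\sqcap$ for minimum, and $\Probs$
for $[0,1]\cap\mathbb{Q}$.

\begin{definition}
With $\psi,\pi\in\mathfrak{A}$, $\pi$ pure, and $q\in\Probs$, the formulae of
$\QSLA$ are
\begin{align*}
 f\ \to\ {}& [\psi] \ \mid\ [\pi]\cdot f+[\neg\pi]\cdot f
   \ \mid\ q\cdot f+(1-q)\cdot f \ \mid\ f\cdot f \ \mid\ 1-f\\
 &\mid\ f\sqcup f \ \mid\ f\sqcap f \ \mid\ \Sup x\colon f
   \ \mid\ \Inf x\colon f \ \mid\ f\star f \ \mid\ [\psi]\wand f.
   \tag*{$\triangle$}
\end{align*}
\end{definition}

We call the second and third construct \emph{Boolean choice} and \emph{convex
combination}. Every connective is an operation on expectations. Sums, products,
$1-(\cdot)$, $\sqcup$, and $\sqcap$ act pointwise. For expectations $X,Y$, the
others are
\begin{align*}
 (\Sup x\colon X)(s,h) &= \sup\nolimits_v X(s[x:=v],h),\\
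 (\Inf x\colon X)(s,h) &= \inf\nolimits_v X(s[x:=v],h),\\
 (X\star Y)(s,h) &= \sup\{X(s,h_1)\cdot Y(s,h_2)\mid h_1\star h_2=h\},\\
 ([\psi]\wand X)(s,h) &= \inf\{X(s,h\star h')\mid h'\perp h,\ (s,h')\models\psi\},
\end{align*}
where $\inf\emptyset=1$.\footnote{The first three are written with $\max$ and
$\min$ in~\cite{Source}. This makes no difference: by Theorem~\ref{thm:flat}, every
formula takes finitely many values, so these extrema are attained.} We identify a
formula with the expectation it denotes. We say that $f$ \emph{entails} $g$, written
$f\models g$, if $f(\sigma)\le g(\sigma)$ for all states $\sigma$.

\section{Quantitative Entailment Checking}\label{sec:proof}

\subsection{Idea and Key Observations}

The reduction is easy for expressions in which all reasoning about stacks and heaps
takes place inside brackets.

\begin{definition}
With $a\in\Probs$ and arbitrary $\varphi\in\SLA$, the \emph{flat expressions} are
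\[
  F\ \to\ a\ \mid\ [\varphi]\ \mid\ F\sqcup F\ \mid\ F\sqcap F.
\]
The finite set $\Const{F}$ consists of $0$, $1$, and the constants occurring in $F$.
\hfill$\triangle$
\end{definition}

Two observations let us make every formula flat.

\medskip\noindent
\emph{Observation 1.} Every flat expression can be rewritten into both of the forms
\[
  \bigsqcup_{i=1}^{n} a_i[\varphi_i]\quad\text{(\emph{disjunctive})}
  \qquad\text{and}\qquad
  \bigsqcap_{j=1}^{m}\bigl(b_j\sqcup[\psi_j]\bigr)\quad\text{(\emph{conjunctive})},
\]
where $n,m\ge1$ and $a[\varphi]$ stands for $a\sqcap[\varphi]=a\cdot[\varphi]$.
Indeed, multiplying out gives a maximum of minima of constants and brackets. In each
minimum, merge the constants into one, and merge the brackets by
$[\varphi]\sqcap[\psi]=[\varphi\wedge\psi]$. Use $1$ or $[\true]$ if there is
nothing to merge. The conjunctive form is obtained dually.

\medskip\noindent
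\emph{Observation 2.} Arithmetic and suprema can be applied term by term to
disjunctive forms, and infima to conjunctive forms. On single terms they become
\SL{} connectives. This is made precise in Lemma~\ref{lem:laws}.

\begin{example}\label{ex:run}
Let $f=[\vartheta]\wand(\frac13\cdot[\varphi]+\frac23\cdot[\psi])$. The argument of
the wand equals
\[
  \tfrac13[\varphi]\sqcup\tfrac23[\psi]\sqcup[\varphi\wedge\psi]
  \;=\;[\varphi\vee\psi]\sqcap\bigl(\tfrac13\sqcup[\psi]\bigr)
       \sqcap\bigl(\tfrac23\sqcup[\varphi]\bigr).
\]
The wand moves into the brackets of the conjunctive form on the right:
\[
  f\;=\;[\vartheta\wand(\varphi\vee\psi)]
   \sqcap\bigl(\tfrac13\sqcup[\vartheta\wand\psi]\bigr)
   \sqcap\bigl(\tfrac23\sqcup[\vartheta\wand\varphi]\bigr).
   \tag*{$\triangle$}
\]
\end{example}

\subsection{Flattening $\QSLA$ Formulae}

\begin{lemma}\label{lem:laws}
Let $a,b,q\in\Probs$ and $\varphi,\psi\in\SLA$. Product, convex combination,
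$\Sup x$, and $\star$ distribute over $\sqcup$ in each argument, and
\begin{align}
 a[\varphi]\cdot b[\psi] &= ab\,[\varphi\wedge\psi],\label{eq:prod}\\
 q\cdot a[\varphi]+(1-q)\cdot b[\psi]
   &= qa\,[\varphi]\sqcup(1-q)b\,[\psi]
      \sqcup\bigl(qa+(1-q)b\bigr)[\varphi\wedge\psi],\label{eq:conv}\\
 \Sup x\colon a[\varphi] &= a\,[\exists x\colon\varphi],\label{eq:sup}\\
 a[\varphi]\star b[\psi] &= ab\,[\varphi\star\psi].\label{eq:star}
\end{align}
The operations $\Inf x$ and $[\psi]\wand(\cdot)$ distribute over $\sqcap$, and
\begin{align}
 \Inf x\colon\bigl(a\sqcup[\varphi]\bigr)
   &= a\sqcup[\forall x\colon\varphi],\label{eq:inf}\\
 [\psi]\wand\bigl(a\sqcup[\varphi]\bigr)
   &= a\sqcup[\psi\wand\varphi].\label{eq:wand}
\end{align}
\end{lemma}

\begin{proof}
Products and convex combinations of numbers in $[0,1]$ are non-decreasing in each
argument, and non-decreasing maps commute with $\sqcup$. Moreover, suprema commute
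with $\sqcup$ and infima with $\sqcap$. This gives all distributivity claims.

Now fix a state. For \eqref{eq:prod} and \eqref{eq:conv}, compare the two sides
under the four truth assignments to $\varphi$ and $\psi$. The left side of
\eqref{eq:sup}, resp.\ \eqref{eq:star}, is a supremum whose terms are $a$, resp.\
$ab$, at the witnesses of the \SL{} formula on the right, and $0$ elsewhere. So it is
that constant if there is a witness, and $0$ otherwise. The left side of
\eqref{eq:inf} or \eqref{eq:wand} is an infimum whose terms, if any, are $a$ at the
counterexamples to the \SL{} formula on the right, and $1$ elsewhere. So it is $a$ if
there is a counterexample, and $1$ otherwise. \qed
\end{proof}

\begin{theorem}\label{thm:flat}
For every $f\in\QSLA$ one can compute a flat expression $F$ equal to $f$.
\end{theorem}

\begin{proof}
By induction on $f$. Atoms are flat. Otherwise, replace the immediate subformulae of
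$f$ by flat expressions $G$ and, for a binary connective, $U$.
\begin{itemize}
\item $G\sqcup U$ and $G\sqcap U$ are flat, and a Boolean choice equals
  $([\pi]\sqcap G)\sqcup([\neg\pi]\sqcap U)$.
\item For $1-G$, apply De Morgan's laws: in $G$, exchange $\sqcup$ with $\sqcap$,
  and replace each $a$ by $1-a$ and each $[\varphi]$ by $[\neg\varphi]$.
\item For product, convex combination, $\Sup x$, and $\star$, put the arguments into
  disjunctive form, distribute, and apply \eqref{eq:prod}--\eqref{eq:star}.
\item For $\Inf x$ and the wand, put $G$ into conjunctive form, distribute, and apply
  \eqref{eq:inf} or \eqref{eq:wand}. \qed
\end{itemize}
\end{proof}

\subsection{Rounding Flat Expressions to $\SLA$ Formulae}

Let $F$ be flat and $\alpha\in\Probs$. For $\alpha>0$, the \emph{rounding}
$F_\alpha\in\SLA$ arises from $F$ by replacing $\sqcup$ by $\vee$, $\sqcap$ by
$\wedge$, each $[\varphi]$ by $\varphi$, and each constant $a$ by $\true$ if
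$a\ge\alpha$ and by $\false$ otherwise. We set $F_0=\true$. A maximum is at least
$\alpha$ iff one of its arguments is, and a minimum iff both are. Also, maximum and
minimum each return one of their arguments. Hence, for every state $\sigma$,
\begin{equation}\label{eq:round}
  \bigl(\sigma\models F_\alpha\ \text{ iff }\ \alpha\le F(\sigma)\bigr)
  \qquad\text{and}\qquad F(\sigma)\in\Const{F}.
\end{equation}
For $f\in\QSLA$ we define $\atleast{\alpha}{f}=F_\alpha$, where $F$ is the flat
expression from Theorem~\ref{thm:flat}. This formula is computable and holds exactly
where $f$ is at least $\alpha$. It is thus logically equivalent to the formula of the
same name in~\cite{Source}.

\begin{example}
For $f$ from Example~\ref{ex:run}, rounding at $\frac23$ gives
\[
 \bigl(\vartheta\wand(\varphi\vee\psi)\bigr)
 \wedge\bigl(\false\vee(\vartheta\wand\psi)\bigr)
 \wedge\bigl(\true\vee(\vartheta\wand\varphi)\bigr).
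\]
So $f$ is at least $\frac23$ exactly where $\vartheta\wand\psi$ holds.
\hfill$\triangle$
\end{example}

The reduction now follows.

\begin{theorem}\label{thm:main}
Let $f,g\in\QSLA$, and let $F$ be the flat expression computed for $f$. Let $V$ be
the finite set $\Const{F}$, or any larger subset of $\Probs$. Then
\[
  f\models g \qquad\text{iff}\qquad
  \atleast{\alpha}{f}\models\atleast{\alpha}{g}\quad\text{for all }\alpha\in V.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:round}, the right side says that $\alpha\le f(\sigma)$ implies
$\alpha\le g(\sigma)$ for all $\sigma$ and all $\alpha\in V$. This holds if
$f\models g$. For the converse, take $\alpha=f(\sigma)$, which lies in $V$ by
\eqref{eq:round}. \qed
\end{proof}

The theorem is stated in~\cite{Source} for a particular finite set
$\Val{f}\subseteq\Probs$, defined as follows. It is $\{0,1\}$ for an atom,
$\Val{g}\cup\Val{u}$ for a Boolean choice between $g$ and $u$, $\Val{g}$ for a
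quantifier or wand applied to $g$, and $\{1-a\mid a\in\Val{g}\}$ for $1-g$. For any
other connective applied to $g$ and $u$, it is
$\{a\circ b\mid a\in\Val{g},\,b\in\Val{u}\}$, where $\circ$ is the corresponding
operation on numbers (multiplication in the case of $\star$).

\begin{corollary}[{\cite[Theorem~5]{Source}}]\label{cor:val}
Theorem~\ref{thm:main} holds with $V=\Val{f}$.
\end{corollary}

\begin{proof}
The inclusion $\Const{F}\subseteq\Val{f}$ holds for atoms, and each step in the proof
of Theorem~\ref{thm:flat} preserves it. Normal forms, Boolean choice, quantifiers, and
the wand create no constants besides $0$ and $1$. Negation turns $a$ into $1-a$. In
the remaining steps, every element of $\Const{F}$ is $a\circ b$ for some
$a\in\Const{G}$ and $b\in\Const{U}$: see \eqref{eq:prod}, \eqref{eq:conv}, and
\eqref{eq:star}, and note that $0=0\circ0$, $1=1\circ1$, and
$a=a\sqcup0=a\sqcap1$. \qed
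\end{proof}

\section{Complexity}\label{sec:complexity}

The proof of the reduction is complete, and we turn to its cost. Multiplying out at
every step is wasteful. It becomes unnecessary if we keep expressions in a form that
is disjunctive and conjunctive at once.

We measure formulae as in~\cite{Source}. Atoms have size at least $1$, and $\true$ has
size~$1$. The sizes $|\varphi|$ and $|f|$ add $1$ per connective, and a Boolean choice
between $g$ and $u$ has size $1+|\pi|+|\neg\pi|+|g|+|u|$. We call products, convex
combinations, and $\star$ \emph{arithmetic}, and write $|f|_p$ for the number of their
occurrences in $f$.

A disjunctive form $\bigsqcup_{i=1}^n a_i[\varphi_i]$ is \emph{sorted} if
$0<a_1<\dots<a_n=1$ and $\varphi_{i+1}\models\varphi_i$ for all $i<n$. We put $a_0=0$
and $\varphi_0=\true$, and use three facts.
\begin{enumerate}
\item[(S1)] A sorted form equals $\bigsqcap_{i=1}^n(a_{i-1}\sqcup[\varphi_i])$. Both
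  evaluate to $a_k$, where $k$ is the largest index such that $\varphi_k$ holds.
\item[(S2)] Its rounding at $\alpha$ is therefore equivalent to the single formula
  $\varphi_i$, where $i$ is least with $a_i\ge\alpha$.
\item[(S3)] By \eqref{eq:round}, every flat $F$ equals the sorted form
  $\bigsqcup_{\alpha\in\Const{F}\setminus\{0\}}\alpha[F_\alpha]$.
\end{enumerate}

The first bound below is that of~\cite[Theorem~6]{Source}. The second improves on the
bound $3|f|\cdot2^{(|f|_p+1)^2}$ of~\cite[Theorem~7]{Source}.

\begin{theorem}\label{thm:size}
Let $f\in\QSLA$. Then $|\Val{f}|\le2^{|f|_p+1}$, and for every $\alpha\in\Probs$ one
can compute a formula equivalent to $\atleast{\alpha}{f}$ of size at most
$B(f)=3|f|\cdot2^{|f|_p}$.
\end{theorem}

\begin{proof}
Both claims are shown by induction on $f$. Let $g,u$ be the immediate subformulae of
$f$, and let $k=|g|_p$ and $l=|u|_p$.

For atoms, $|\Val{f}|=2$, and unary connectives keep the cardinality. Arithmetic
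connectives yield at most $2^{k+1}2^{l+1}=2^{|f|_p+1}$ values. The other binary
connectives yield values in $\Val{g}\cup\Val{u}$. Both sets contain $0$ and $1$ by the
inclusion shown for Corollary~\ref{cor:val}, so their union has at most
$2^{k+1}+2^{l+1}-2\le2^{k+l+1}$ elements.

By (S2), it remains to compute a sorted form of $f$ whose \SL{} formulae have size at
most $B(f)$. For an atom take $1[\psi]$. Otherwise, we apply the step from
Theorem~\ref{thm:flat} to sorted forms $\bigsqcup_i a_i[\varphi_i]$ of $g$ and
$\bigsqcup_j b_j[\psi_j]$ of $u$. As (S1) and (S3) create no constants besides $0$ and
$1$, all constants stay in $\Val{f}$.

\medskip\noindent
\emph{Unary connectives.} By Lemma~\ref{lem:laws} and (S1), the quantifiers and the
wand just replace each $\varphi_i$ by $\exists x\colon\varphi_i$,
$\forall x\colon\varphi_i$, or $\psi\wand\varphi_i$. This keeps the form sorted. De
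Morgan's laws applied to (S1) give $1-g=\bigsqcup_i(1-a_{i-1})[\neg\varphi_i]$, which
is sorted when read backwards. Sizes grow by $|f|-|g|$ and so remain at most $B(f)$.

\medskip\noindent
\emph{Maximum, minimum, and Boolean choice.} Sort the result by (S3). By (S2), its
formulae simplify to $\varphi_i\vee\psi_j$, $\varphi_i\wedge\psi_j$, or
$(\pi\wedge\varphi_i)\vee(\neg\pi\wedge\psi_j)$, respectively. Their size is at most
$B(g)+B(u)+3(|f|-|g|-|u|)\le B(f)$.

\medskip\noindent
\emph{Arithmetic connectives.} Let $\circ$ be the operation on numbers. Let $\odot$ be
$\star$ if $f=g\star u$, and $\wedge$ otherwise. Lemma~\ref{lem:laws} gives
\[
  f=\bigsqcup_{i,j\ge0}(a_i\circ b_j)\,[\varphi_i\odot\psi_j],
\]
where $j=0$ and $i=0$ account for the first two terms of \eqref{eq:conv}. Sort this by
(S3). The rounding at $\alpha>0$ is equivalent to the disjunction of the
$\varphi_i\odot\psi_j$ with $a_i\circ b_j\ge\alpha$, which is non-empty as
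$1\circ1=1$. Lowering $i$ or $j$ weakens a disjunct, so it suffices to keep those pairs
$(i,j)$ that are componentwise minimal. No two of them agree in a component, so there
are at most $\min(|\Val{g}|,|\Val{u}|)\le2^{\min(k,l)+1}$ of them. The size is thus at
most
\[
  2^{\min(k,l)+1}\bigl(3|g|2^k+3|u|2^l+2\bigr)
  \;\le\;3\bigl(|g|+|u|+1\bigr)2^{k+l+1}\;=\;B(f).
\]
\qed
\end{proof}

\section{Application: Decidable Fragments}\label{sec:application}

Decision procedures for \SL{} support only some connectives, so it matters which ones
the reduction introduces. Table~\ref{tab:fragments} lists those used in the proof of
Theorem~\ref{thm:size}. An \SL{} fragment \emph{supports} a \QSL{} fragment if, for
every construct occurring in the latter, it contains the listed formulae and is closed
under the listed connectives.

\begin{table}[h]
\centering
\caption{What each \QSL{} construct requires of \SL.}\label{tab:fragments}
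\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\qquad}l}
\hline\hline
\QSL{} construct & \SL{} formulae and connectives\\
\hline
$[\psi]$ & $\psi$, $\true$\\
Boolean choice on $\pi$ & $\pi$, $\neg\pi$, $\wedge$, $\vee$\\
convex combination, product & $\wedge$, $\vee$\\
$\star$ & $\star$, $\vee$\\
$1-(\cdot)$, $\sqcup$, $\sqcap$, $\Sup x$, $\Inf x$
  & $\neg$, $\vee$, $\wedge$, $\exists$, $\forall$, respectively\\
$[\psi]\wand(\cdot)$ & $\psi\wand(\cdot)$\\
\hline\hline
\end{tabular}
\end{table}

\begin{corollary}
Let the \SL{} fragments $\mathsf{S}_1,\mathsf{S}_2$ support the \QSL{} fragments
$\mathsf{Q}_1,\mathsf{Q}_2$, respectively. If $\varphi\models\psi$ is decidable for
$\varphi\in\mathsf{S}_1$ and $\psi\in\mathsf{S}_2$, then $f\models g$ is decidable for
$f\in\mathsf{Q}_1$ and $g\in\mathsf{Q}_2$.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:val} with the formulae computed in Theorem~\ref{thm:size}.
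Those for $f$ lie in $\mathsf{S}_1$ and those for $g$ in $\mathsf{S}_2$. \qed
\end{proof}

These requirements are the ones in~\cite[Table~7]{Source}. Our formulae can therefore
replace the original ones in the applications given there, including the one to
quantitative symbolic heaps.

\section{Related Work}\label{sec:related}

\paragraph{Quantitative entailments.}
The reduction, and with it the idea of comparing two formulae at finitely many
thresholds, is due to Batz et al.~\cite{Source}. The short argument for
Theorem~\ref{thm:main} is also the last step of their proof. Their results imply that
every formula has a disjunctive form, as a commented-out passage in the arXiv source of
their paper observes. What we add is a direct derivation of that form, from which both
of their constructions follow. The formulae of Section~\ref{sec:complexity} are
essentially theirs with redundant disjuncts removed. Ascari and D'Osualdo~\cite{AD26}
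automate entailment for a different kind of logic, in which $\star$ expresses
probabilistic independence.

\paragraph{Normal forms for expectations.}
Algebraic laws of the quantitative $\star$ and $\wand$, including distributivity of
$\star$ over maxima and agreement with \SL{} on brackets, go back to~\cite{QSL19}.
Lemma~\ref{lem:laws} consists of laws of this kind. For expectations without heaps,
normal forms based on guarded sums are used to prove relative
completeness~\cite{BKKM21} and to eliminate quantifiers~\cite{BKO25}. The recognizable
step functions of weighted logics~\cite{DG07} are a similar device.

\paragraph{Classical and many-valued logic.}
Switching between disjunctive and conjunctive forms to move quantifiers inwards is
Behmann's method for monadic logic~\cite{Beh22}. Flat expressions are weighted lattice
polynomials evaluated at brackets. Their normal forms are standard~\cite{Mar09}, and so
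are sorted representations like (S1) over a chain~\cite{CM09}. Rounding and (S3) are the
level-set decomposition of fuzzy sets~\cite{Zad71}; rounding also underlies the zero-one
principle for sorting networks~\cite{Knu98}. Badia, Caicedo, and Noguera~\cite{BCN22}
translate finitely-valued modal logics into classical modal logic with one formula per
truth value, which is closer to the approach of~\cite{Source}.

\section{Discussion and Conclusion}\label{sec:conclusion}

We reduced \QSL{} entailments to \SL{} entailments by showing that flat expressions are
closed under all connectives of \QSL. The proof never needs to know in advance that a
formula has finitely many values, and negation is handled by De Morgan's laws alone.

The argument extends to any further connective that distributes over $\sqcup$ (or over
$\sqcap$) in each argument and effectively maps single terms of the corresponding normal
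form to flat expressions. We have not determined whether the remaining factor
$2^{|f|_p}$ in Theorem~\ref{thm:size} can be lowered.

\end{document}
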